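\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\Df}{\Delta_\infty}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\NI}{\noindent}
\newcommand{\Pf}{\noindent{\bf Proof: }}

\title[Asymptotic profiles for the $\infty$-Laplacian]{On the asymptotic profile of viscosity solutions to a degenerate parabolic equation involving the infinity-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

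\section{Introduction}

\NI In this work we determine the large time behaviour of non-negative viscosity solutions to a doubly nonlinear equation driven by the infinity-Laplacian. Along the way we answer three questions raised by Bhattacharya and Marazzi in \cite{BL,BM1}.

\medskip
\NI Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain. Fix $k\ge1$ and set
$$Lu=|Du|^{k-3}\Df u,\qquad \Df u=\langle D^2u\,Du,Du\rangle .$$
We consider non-negative solutions to
\begin{equation}\label{pde}
Lu=(u^k)_t=ku^{k-1}u_t
\end{equation}
in $\Om\times(0,\infty)$ that satisfy
\begin{equation}\label{bc}
u\in C(\overline\Om\times[0,\infty)),\qquad u=0\ \mbox{ on }\p\Om\times[0,\infty),\qquad u(\cdot,0)\not\equiv0 .
\end{equation}
The case $k=3$ is the equation $\Df u=(u^3)_t$ of \cite{BM1}. The case $k=1$ is the normalized infinity heat equation of Juutinen and Kawohl \cite{JK}.

\medskip
\NI Separated solutions $e^{-\lam t/k}\vp(x)$ lead to the eigenvalue problem
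\begin{equation}\label{eig}
L\vp+\lam|\vp|^{k-1}\vp=0\ \mbox{ in }\Om,\qquad \vp=0\ \mbox{ on }\p\Om .
\end{equation}
A first eigenvalue with a positive eigenfunction was constructed by Juutinen \cite{J} for $k=1$ and in \cite{BL} for $k=3$. It depends only on the in-radius $R$ of $\Om$:
\begin{equation}\label{lam}
\lam=\lam(R)=\left(\frac{\pi}{(k+1)R\,\sin\frac{\pi}{k+1}}\right)^{k+1}.
\end{equation}
For $k=1$ this formula is in Blanc \cite{Bl}; for general $k$ see Remark \ref{only}. From now on $\lam$ denotes the number (\ref{lam}). In \cite{BL} it is left undecided whether $\lam$ is simple and whether a first eigenfunction must have one sign.

\medskip
\NI Earlier work on (\ref{pde})--(\ref{bc}) gives the exponential rate of decay, see \cite{J,BM1,BM2} and, for related equations, \cite{BM3}. To our knowledge the existence of an asymptotic profile in a general smooth domain was not known for any $k$. The situation is different for $u_t=\Df u$, which has a unique profile \cite{AJK,LS,PV}; there the two sides of the equation have different homogeneities, and this supplies a monotonicity in time. For the normalized $p$-Laplacian with $p<\infty$ the first eigenvalue of a smooth domain with connected boundary is simple \cite{CFK}. Neither feature is available here. Finally, \cite{BM1} asks whether positive solutions satisfy a Harnack inequality. Global inequalities of Li--Yau type are known for $k=1$, see \cite{JL}, and for doubly nonlinear equations with the $p$-Laplacian, see \cite{AHS}.

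\medskip
\NI Our main result is Theorem \ref{main}. {\it If $\Om$ is of class $C^2$, then for every non-negative solution of (\ref{pde})--(\ref{bc}) there is a positive solution $\vp$ of (\ref{eig}) such that}
$$\lim_{t\to\infty}\ \sup_{x\in\Om}\left|\frac{e^{\lam t/k}u(x,t)}{\vp(x)}-1\right|=0 .$$
This holds although {\it $\lam$ is not simple in general}. Theorem \ref{nonsimple} gives a continuum of pairwise non-proportional positive eigenfunctions whenever the centres of the in-balls form a disconnected set. Theorem \ref{sign} shows that {\it a first eigenfunction can change sign if and only if $\Om$ contains two disjoint in-balls}. We also prove {\it a local Harnack inequality with a constant depending only on $k$}, see Theorem \ref{harnack}. We do not treat convergence in non-smooth domains, and we do not characterize the domains in which $\lam$ is simple. No existence or uniqueness theorem for (\ref{pde})--(\ref{bc}) is used.

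\medskip
\NI The operator has no variational structure and we have no strong comparison principle for it, so the usual proofs of convergence do not apply. Instead we show that $w=e^{\lam t/k}u$ is asymptotically non-decreasing in time. This strategy is due to Barles and Souganidis \cite{BS} for Hamilton--Jacobi equations. The new ingredient is a two-point function which, to first order, adds the energy $|Dw|^{k+1}+\Lambda w^{k+1}$ to the logarithm of the quotient $w(x,t)/w(x,s)$. This energy is the first integral of the one dimensional eigenvalue problem. If $w$ kept decreasing somewhere, the two-point function would attain a maximum, and an exact cancellation shows that it cannot.

\medskip
\NI The paper is arranged as follows. Section 2 contains the definitions and two lower bounds. Section 3 is devoted to the Harnack inequality. In Section 4 we prove that $w$, divided by the distance to the boundary, is bounded above and below and is uniformly continuous. The main theorem is proved in Section 5, and the eigenfunctions are studied in Section 6. The barriers are verified in Appendix I (Section 7). Appendix II (Section 8) contains the calculation for the two-point function.

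\section{Notations and preliminary results}

\NI We write $B_\rho(x)$ for an open ball, and $B_\rho$ if its centre is the origin. We set
$$d(x)=\dist(x,\p\Om),\qquad R=\max_{\overline\Om}d,\qquad M=\{x\in\Om:\ d(x)=R\},\qquad q=\frac{k+1}{k}.$$
An in-ball is a ball $B_R(x)$ with $x\in M$. Note that $1<q\le2$, that $(q-1)k=1$, and that $k+1$ is the exponent conjugate to $q$. If $\p\Om$ is smooth, $\nu$ is its inner unit normal. The letters $c$ and $C$ denote positive constants that may change from line to line.

\medskip
\NI For $p\ne0$ and a symmetric matrix $X$, let $F(p,X)=|p|^{k-3}\langle Xp,p\rangle$. Let $F^*$ and $F_*$ be its upper and lower semi-continuous envelopes. At $p=0$ they vanish if $k>1$, and they are the largest and the smallest eigenvalue of $X$ if $k=1$. A continuous function $u\ge0$ is a {\it solution} of (\ref{pde}) if
$$F^*(D\psi,D^2\psi)\ge ku^{k-1}\psi_t\qquad\left(\mbox{respectively } F_*(D\psi,D^2\psi)\le ku^{k-1}\psi_t\right)$$
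at every point where a $C^2$ function $\psi$ touches $u$ from above (respectively from below). Sub-solutions, super-solutions and solutions of the other equations are defined in the same way. We use the standard facts in \cite{CIL}, in particular stability under locally uniform limits and the theorem on sums \cite[Theorem 3.2]{CIL}. As usual, it suffices that $\psi$ touch $u$ for times up to the time of contact. Thus we may compare $u$ with a barrier by examining their first contact.

\medskip
\NI Equation (\ref{pde}) is invariant under rigid motions and under
$$u\mapsto a\,u(x_0+\rho x,\,t_0+\rho^{k+1}t),\qquad a,\rho>0.$$
If $\psi$ is a function of $r=|x-z|$, then $L\psi=|\psi_r|^{k-1}\psi_{rr}$ wherever $r>0$ and $\psi_r\neq0$. If $u>0$ solves (\ref{pde}), then $\eta=\log(e^{\lam t/k}u)$ solves
\begin{equation}\label{log}
L\eta+|D\eta|^{k+1}+\lam=k\eta_t ,
\end{equation}
as one sees by transforming test functions; compare \cite[Section 2]{BM1}.

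\medskip
\NI Define the odd increasing function $G=G_R:[-R,R]\to[-1,1]$ by
$$\int_0^{G(r)}\big(1-|s|^{k+1}\big)^{-1/(k+1)}\,ds=\lam^{1/(k+1)}r .$$
By (\ref{lam}), $G(R)=1$. On $(-R,R)$ the function $G$ is $C^2$, and
\begin{equation}\label{G}
G'>0,\qquad (G')^{k-1}G''=-\lam|G|^{k-1}G .
\end{equation}
We have $r/R\le G(r)\le\lam^{1/(k+1)}r$ on $[0,R]$, and $1-G(R-s)\sim c\,s^q$ as $s\downarrow0$. If $k=1$, then $G(r)=\sin(\pi r/2R)$.

\medskip
\NI The following two lower bounds are proved in Appendix I. In both, $u\ge0$ is a solution of (\ref{pde}) that is continuous on the closure of the region in question.

\begin{lem}\label{cone}
Let $u$ be a solution in $B_\rho(x_1)\times(t_0-T,t_0]$, and suppose that $u(x_1,t)\ge m>0$ for $t_0-T\le t\le t_0$. Set $b=(2k\rho/T)^{1/k}$. Then
$$u(x,t_0)\ge\frac{mb}{e^{b\rho}-1}\,\big(\rho-|x-x_1|\big),\qquad x\in B_\rho(x_1).$$
\end{lem}

\begin{lem}\label{expand}
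There is an $N=N(k)>0$ with the following property. Let $0<\tau<T$ and $\xi=|x|/(2t^{1/(k+1)})$. If $u$ is a solution in $\{\xi<1,\ \tau<t\le T\}$ and $u\ge m>0$ on $\{\xi<1,\ t=\tau\}$, then
$$u(x,t)\ge m\,(\tau/t)^N(1-\xi^2)^2\qquad\mbox{in }\{\xi<1,\ \tau<t\le T\}.$$
\end{lem}

\section{The Harnack inequality}

\NI We first prove a Lipschitz estimate by the method of Ishii and Lions \cite{IL}. We then combine it with Lemma \ref{expand}, following the familiar scheme of expansion of positivity, see \cite{DGV}.

\begin{lem}\label{lip}
Let $0\le u\le1$ solve (\ref{pde}) in $B_1\times(-1,1)$. Then $|u(x,0)-u(0,0)|\le C|x|$ in $B_1$, where $C=C(k)$.
\end{lem}

\Pf Given $(x_0,t_0)\in B_{1/2}\times(-\frac12,\frac12)$, set
$$Q=\overline B_{1/4}(x_0)\times[t_0-\tfrac14,t_0+\tfrac14],\qquad \phi(x,t)=32\big(|x-x_0|^2+(t-t_0)^2\big).$$
We show that, for a large $K=K(k)$,
\begin{equation}\label{lip1}
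u(x,t)-u(y,t)\le Kh(|x-y|)+\phi(x,t)+\phi(y,t),\qquad (x,t),(y,t)\in Q .
\end{equation}
We do this first with $h(r)=r^{1/2}$. Taking $t=t_0$ and $x$ or $y$ equal to $x_0$ then gives a $C^{1/2}$ estimate in $x$ on $B_{1/2}\times(-\frac12,\frac12)$. We do it a second time with $h(r)=r-\frac12r^{5/4}$ and $(x_0,t_0)=(0,0)$, which gives the lemma.

Suppose that (\ref{lip1}) fails. For large $j$, the function
$$u(x,t)-u(y,s)-Kh(|x-y|)-\phi(x,t)-\phi(y,s)-j(t-s)^2$$
has a positive maximum on $Q\times Q$, attained at an interior point. As $j\to\infty$ we have $t-s\to0$, while $r=|x-y|$ stays away from $0$. In $Q$ we have $|D\phi|,|\phi_t|\le16$. In the second case the $C^{1/2}$ estimate also gives $|D\phi|^2\le128\,\phi\le Cr^{1/2}$ at both points, for large $j$.

Freeze $(y,s)$, and put $e=(x-y)/r$. We obtain a test function from above at $(x,t)$ with time derivative $2j(t-s)+\phi_t(x,t)$, gradient $p=Kh'e+D\phi(x,t)$ and Hessian
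$$X=Kh''\,e\otimes e+Kh'r^{-1}(I-e\otimes e)+64I .$$
Since $h'\ge3/8$, for large $K$ we have $|p|\ge Kh'/2$ and
$$\frac{\langle Xp,p\rangle}{|p|^2}\le\frac K2h''+\frac{4|D\phi|^2}{Kh'r}+64\le-cK .$$
Indeed, $h''$ is a negative multiple of $r^{-3/2}$ or of $r^{-3/4}$, and in both cases the middle term is at most $Cr^{-1/2}/K$. Hence $F(p,X)\le-cK^k$. Since $0\le u\le1$, the equation gives $2j(t-s)+\phi_t(x,t)\le-cK^k/k$.

Freezing $(x,t)$ instead, we obtain a test function from below at $(y,s)$ with Hessian $-X$. In the same way, $2j(t-s)-\phi_t(y,s)\ge cK^k/k$. These two inequalities are incompatible for large $K$. $\Box$

\begin{rem}\label{time}
Solutions with $0<m\le u\le1$ are also locally equicontinuous in time. Given $\dl>0$, Lemma \ref{lip} provides $C_\dl$ such that $u$ lies strictly between the two functions
$$u(x_0,t_0)\pm\big(\dl+C_\dl|x-x_0|^2+C'(t-t_0)\big)$$
on the parabolic boundary of a small cylinder $B_\rho(x_0)\times[t_0,t_0+\rho)$. If $km^{k-1}C'$ exceeds the supremum of $|F|$ on these functions, there can be no first contact. $\Box$
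\end{rem}

\begin{thm}[Harnack inequality]\label{harnack}
Let $u\ge0$ solve (\ref{pde}) in the cylinder $B_{3\rho}(x_0)\times(t_0-\rho^{k+1},t_0+2\rho^{k+1})$. Then
$$u(x_0,t_0)\le C\inf_{B_\rho(x_0)}u(\cdot,t_0+\rho^{k+1}),$$
where $C$ depends only on $k$.
\end{thm}

\Pf We may take $\rho=1$, $(x_0,t_0)=(0,0)$ and $u(0,0)=1$. Let $\beta=N(k+1)$, with $N$ as in Lemma \ref{expand}. Write $\|(x,t)\|=\max(|x|,|t|^{1/(k+1)})$, which satisfies the triangle inequality. Let $z_1=(x_1,t_1)$ maximize $(1-2\|z\|)^\beta u(z)$ on $\{\|z\|\le\frac12\}$. Put $4r=1-2\|z_1\|$ and $m=u(z_1)$. Then $m\ge(4r)^{-\beta}$, and $u\le2^\beta m$ on $\{\|z-z_1\|\le r\}$.

By Lemma \ref{lip} there is a $\theta=\theta(k)\le\frac12$ such that $u(\cdot,t_1)\ge m/2$ in $B_{2\theta r}(x_1)$. We apply Lemma \ref{expand} with $\tau=(\theta r)^{k+1}$, with the origin moved to $(x_1,t_1-\tau)$, and with $T=1-t_1+\tau\in[\frac34,\frac32]$. The region in that lemma lies over $B_3$. For $|x|\le1$ we have $|x-x_1|\le\frac32$, so $\xi^2\le\frac34$ at the final time. Therefore
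$$u(x,1)\ge\frac m{32}\left(\frac{\tau}{T}\right)^N\ge\frac1{32}\left(\frac23\right)^N\left(\frac\theta4\right)^\beta.\qquad\Box$$

\begin{rem}\label{chain}
Let $u\ge0$ solve (\ref{pde}) in $\Om\times(0,\infty)$, let $K\subset\Om$ be compact and let $t_0,s>0$. Applying the theorem $j$ times with $\rho^{k+1}=s/j$, and noting that $j\rho\to\infty$, we get
$$\max_Ku(\cdot,t)\le C\min_Ku(\cdot,t+s)\qquad\mbox{for all }t\ge t_0 .$$
In particular, a non-negative solution of (\ref{pde})--(\ref{bc}) is positive in $\Om\times(0,\infty)$. $\Box$
\end{rem}

\section{Estimates for large times}

\NI In this section $u\ge0$ solves (\ref{pde})--(\ref{bc}), and $w=e^{\lam t/k}u$. Constants may depend on $k$, $\Om$ and $u$. The first lemma needs no regularity of $\p\Om$.

\begin{lem}\label{rate}
(i) We have $w\le Cd$ in $\Om\times[1,\infty)$. This holds even if the bounded open set $\Om$ is not connected.

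\NI(ii) If $x_0\in M$, then $w(x_0,t)\ge c$ for $t\ge1$.
\end{lem}

\Pf (i) Assume that $u(\cdot,0)\le1$. Comparison with $1+\dl+\dl t$ gives $u\le1$. We use barriers that are increasing functions of $d$. At a first contact point $x$ we may replace $d$ by the larger, smooth function $|\cdot-z|$, where $z\in\p\Om$ is nearest to $x$.

On $0\le t\le1$, take $a(1-e^{-d})+1-t+\dl$. A first contact would give $-a^ke^{-kd}\ge-ku^{k-1}\ge-k$, which is false for large $a$. Hence $u(\cdot,1)\le ad$.

For $t\ge1$, take $\mu<\lam(R+2\dl)$ and
$$\psi=a(R+2\dl)\,e^{-\mu(t-1)/k}\,G_{R+2\dl}(d+\dl).$$
Then $\psi>u$ on the parabolic boundary. By (\ref{G}), a first contact would give $-\lam(R+2\dl)\psi^k\ge-\mu\psi^k$, which is false. Now let $\dl\to0$ and $\mu\to\lam$.

(ii) Since $u>0$, Lemma \ref{cone} gives $u(x,1)\ge c(R-|x-x_0|)$ in $B_R(x_0)$. For $\lam<\mu<2\lam$, let $R'<R$ and $g$ be as in Lemma \ref{gfun} of Appendix I. There is a $c'>0$, independent of $\mu$, such that $\psi=c'e^{-\mu(t-1)/k}g(x-x_0)$ lies strictly below $u$ on the parabolic boundary of $B_{R'}(x_0)\times[1,\infty)$. Since $F_*(D\psi,D^2\psi)>k\psi^{k-1}\psi_t$, there is no first contact. Thus $u(x_0,t)\ge c'e^{-\mu(t-1)/k}$, and we let $\mu\to\lam$. $\Box$

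\begin{rem}\label{only}
If $\vp>0$ solves (\ref{eig}) with some $\lam'$ in place of $\lam$, then Lemma \ref{rate} applied to $e^{-\lam't/k}\vp$ gives $\lam'=\lam$. Hence (\ref{lam}) is the first eigenvalue of \cite{J,BL}. $\Box$
\end{rem}

\begin{lem}\label{two}
If $\Om$ is of class $C^2$, then $cd\le w\le Cd$ and $|Dw|\le C$ in $\Om\times[3,\infty)$.
\end{lem}

\Pf Choose $\rho>0$ such that $B_\rho(z+\rho\nu(z))\subset\Om$ for every $z\in\p\Om$. By Lemma \ref{rate}(ii) and Remark \ref{chain}, $w\ge c$ on $\{d\ge\rho\}\times[2,\infty)$. Lemma \ref{cone}, applied in these balls with $T=1$, gives $w\ge cd$ for $t\ge3$. The gradient bound follows from $w\le Cd$ and from Lemma \ref{lip}, applied at the scale $\frac12\min(d(x),1)$. $\Box$

\begin{lem}\label{bdry}
If $\Om$ is of class $C^2$, then $w/d$ is uniformly continuous in $\Om\times[4,\infty)$.
\end{lem}

\Pf For $z\in\p\Om$ let $Q_r(z,\tau)=(\Om\cap B_r(z))\times(\tau-r^{k+1},\tau]$. In view of Lemma \ref{two} and Remark \ref{time}, it suffices to show that the oscillation of $w/d$ on $Q_r(z,\tau)$ tends to $0$ with $r$, uniformly in $z$ and in $\tau\ge4$. Suppose, to the contrary, that it is at least $\dl>0$ on cylinders $Q_{1/j}(z_j,\tau_j)$.

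Let $\al_j(r)$ be the supremum of $w/d$ on $Q_r(z_j,\tau_j)$. Along a subsequence, $\al_j(1/m)$ converges for each integer $m\ge2$, and these limits decrease to some $\al>0$. Choose $r_j\to0$ so slowly that $r_j^2\ge1/j$ and $\al_j(r_j^2)\to\al$. By monotonicity, $\al_j(\theta r_j)\to\al$ for every $\theta>0$. Set
$$u_j(x,t)=r_j^{-1}e^{\lam\tau_j/k}\,u(z_j+r_jO_jx,\ \tau_j+r_j^{k+1}t),$$
where $O_j$ is a rotation with $O_je_n=\nu(z_j)$. The $u_j$ solve (\ref{pde}) in domains $\Om_j$ that converge to $\{x_n>0\}$. We denote the distance to $\p\Om_j$ by $d_j$ and the inner normal by $\nu_j$. On bounded subsets of $\{t\le0\}$,
\begin{equation}\label{bd1}
c\,d_j\le u_j\le(\al+o(1))\,d_j .
\end{equation}
Moreover, there are points $(y_j,s_j)\to(0,0)$, with $s_j\le0$, at which $u_j/d_j\to\al$. Extend $u_j$ by zero outside $\Om_j$. By Lemma \ref{lip} and Remark \ref{time}, we may assume that $u_j\to v$ locally uniformly in $\R^n\times(-\infty,0]$. Clearly $v\le\al\max(x_n,0)$.

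\medskip
\NI{\bf Step 1:} We show that $v(e_n,t)=\al$ for all $t\le0$. Otherwise $v(e_n,t_1)<\al$ for some $t_1<0$, and then $v(\cdot,t_1)<\al$ on the whole unit sphere. Let $y_j'\in\p\Om_j$ be nearest to $y_j$, and put $r=|x-y_j'|\ge d_j(x)$. There are numbers $a_j\to\al$ and $0<\ve<\frac12$ such that, for large $j$,
$$u_j\le a_jr\ \mbox{ on }\{r\le2\}\times[t_1,0],\qquad u_j(\cdot,t_1)\le a_jr-\ve\ \mbox{ on }\{|r-1|\le\ve\}.$$
Take the set $S$ and the function $\chi$ of Lemma \ref{chi} in Appendix I. Fix $\theta>0$, small and independent of $j$, such that $a_j\theta\chi\le\ve$, $\theta\chi\le r/2$, $\theta|\chi_r|\le1/2$ and
$$(1-\theta\chi_r)^{k-1}\chi_{rr}>k(r-\theta\chi)^{k-1}\chi_t\qquad\mbox{on }S .$$
Since $S$ is compact, for all small $\theta'>0$ the function $\psi=a_j(r-\theta\chi+\theta')$ satisfies $L\psi<k\psi^{k-1}\psi_t$ in $\{(x,t):\ x\in\Om_j,\ (r,t)\in S\}$. It lies strictly above $u_j$ on the parabolic boundary of this set, and hence throughout it. We let $\theta'\to0$ and use $\chi\ge cr$ near $(r,t)=(0,0)$. This gives
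$$u_j(y_j,s_j)\le a_j(1-c\theta)\,d_j(y_j),$$
contrary to the choice of $(y_j,s_j)$.

\medskip
\NI{\bf Step 2:} Fix a large $T$ and a small $\theta>0$. Let $x\in\Om_j\cap B_\theta$ and $-1\le t\le0$. Let $x'\in\p\Om_j$ be nearest to $x$, and put $x_1=x'+\nu_j(x')$. For large $j$ we have $B_1(x_1)\subset\Om_j$, $1-|x-x_1|=d_j(x)$ and $|x_1-e_n|\le3\theta$. By Step 1 and the gradient bound, $u_j(x_1,\cdot)\ge\al-C\theta$ on $[-T-1,0]$. Lemma \ref{cone} gives
$$u_j(x,t)\ge(\al-C\theta)\,\frac{b}{e^b-1}\,d_j(x),\qquad b=(2k/T)^{1/k}.$$
For suitable $T$ and $\theta$, the right side is at least $(\al-\dl/2)d_j(x)$. Since $jr_j\to\infty$, this and (\ref{bd1}) show that the oscillation of $w/d$ on $Q_{1/j}(z_j,\tau_j)$ is at most $\dl/2+o(1)$. This is a contradiction. $\Box$

\section{Asymptotic behaviour}

\NI Let $\Om$ be of class $C^2$, and let $u$ and $w$ be as in Section 4. Multiplying $u$ by a constant, we may assume that $w\le1$ for $t\ge1$. By Lemma \ref{bdry}, $w/d$ extends continuously to $\overline\Om\times[4,\infty)$.

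\medskip
\NI Let $\cW$ be the set of functions $W$ on $\Om\times\R$ such that, for some $t_j\to\infty$,
$$w(x,t_j+t)/d(x)\longrightarrow W(x,t)/d(x)\qquad\mbox{locally uniformly in }\overline\Om\times\R .$$
By Lemmas \ref{two} and \ref{bdry}, the set $\cW$ is non-empty, compact for this convergence, and invariant under translations in time. For $W\in\cW$, the function $\log W$ solves (\ref{log}), and
\begin{equation}\label{Wb}
cd\le W\le\min(1,Cd),\qquad |DW|\le C .
\end{equation}
The next lemma is the heart of the proof.

\begin{lem}\label{mono}
Every $W\in\cW$ is non-decreasing in $t$.
\end{lem}

\Pf Fix $\kappa>0$ and put $\Lambda=\lam+k\kappa$. For $W\in\cW$, $x\in\Om$ and $t\le s$, set
$$J=\log W(x,t)-\log W(x,s)-\kappa(s-t),$$
and let $\ell$ be the supremum of $J$. By (\ref{Wb}), $J\le C-\kappa(s-t)$, so $\ell$ is finite. Since $\kappa$ is arbitrary, it suffices to prove that $\ell\le0$. Suppose that $\ell>0$.

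\medskip
\NI{\bf Step 1: The two-point function.} We use parameters $\ve>0$, $\s\in[0,1]$ and $\om\in\R^n$, which will be chosen small, in this order. Constants denoted by $C$ do not depend on them. Define
\begin{equation}\label{AZ}
U=\ve W(x,t)^{1+\s},\qquad \zeta=\frac{\Lambda U^{k+1}}{1-\Lambda U^{k+1}},\qquad A=\Big(\frac{\zeta}{\Lambda}\Big)^{1/k}=U^q(1+\zeta)^{1/k}.
\end{equation}
Note that $0<\zeta\le C\ve^{k+1}$. For $y\in\Om$, put $\xi=|x-y-\om|^q/A$. Where $\xi<1$, set
\begin{align}\label{Psi}
\Psi_\om&=\frac1q\log\big(A-|x-y-\om|^q\big)-\log\big(\ve W(y,s)\big)-\kappa(s-t)\\
&=(1+\s)\log W(x,t)-\log W(y,s)-\kappa(s-t)+\frac{\log(1+\zeta)}{k+1}+\frac{\log(1-\xi)}{q},\nonumber
\end{align}
and elsewhere set $\Psi_\om=-\infty$. We regard $\Psi_\om$ as a function of the configuration $(W,x,t,y,s)$, with $t\le s$. By translation invariance we may always normalize $t=0$.

If $\om=0$ and $\xi<1$, then $|x-y|=(\xi A)^{1/q}\le C\ve\,\xi^{1/q}d(x)\le d(x)/2$. By (\ref{Wb}), $|\log W(y,s)-\log W(x,s)|\le C\ve\,\xi^{1/q}$. Using Young's inequality in the second line, we obtain
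\begin{align}\label{up}
\Psi_0&\le J+\s\log W(x,t)+C\ve\,\xi^{1/q}-\xi/q+\zeta\\
&\le J+\s\log W(x,t)-\xi/(2q)+C\ve^{k+1}.\nonumber
\end{align}

\medskip
\NI{\bf Step 2: The supremum of $\Psi_0$ exceeds $\ell$.} Take $\s=0$ first. By compactness, $\ell$ is attained at some $(W,x_0,t,s)$ with $x_0\in\overline\Om$, if we read $J$ on $\p\Om$ through $W/d$.

If $x_0\in\Om$, the choice $x=y=x_0$ gives $\Psi_0>\ell$, because $\zeta>0$. If $x_0\in\p\Om$, let $\al>0$ be the value of $W/d$ at $(x_0,t)$, and take
$$x=x_0+\rho\,\nu(x_0),\qquad y=x_0+(1-h)\rho\,\nu(x_0).$$
As $\rho\to0$,
$$\Psi_0\longrightarrow\ell-\log(1-h)+\frac1q\log\Big(1-\Big(\frac{h}{\ve\al}\Big)^q\Big).$$
Since $q>1$, this exceeds $\ell$ for small $h>0$.

In either case some configuration has $\Psi_0>\ell$ when $\s=0$. Hence there is a $\gamma>0$, depending on $\ve$, such that $\sup\Psi_0>\ell+\gamma$ for all small $\s>0$.

\medskip
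\NI{\bf Step 3: The supremum is attained.} Let $\s>0$ be small, and consider the configurations with $\Psi_0\ge\ell+\gamma$. Recall that $J\le\ell$ and $W\le1$. The first line of (\ref{up}) gives $\gamma\le C\ve\,\xi^{1/q}+\zeta$, and the second gives $\xi\le C\ve^{k+1}$. Thus
\begin{equation}\label{win}
\gamma'\le\xi+\zeta\le C\ve^{k+1},
\end{equation}
where $\gamma'>0$ does not depend on $\s$. The second line of (\ref{up}) also gives $J\ge\ell-C\ve^{k+1}>0$ and $\s\log W(x,t)\ge-C$. So $0<s-t<T$ for some $T$, and $x$, $y$ lie in the interior of a compact set $K\subset\Om$. In particular $\Psi_0$ attains its supremum.

Let $m(\om)$ be the maximum of $\Psi_\om$ over $W\in\cW$, $x,y\in K$ and $0\le s-t\le T$. As $\om\to0$, its maximizers accumulate only at maximizers of $\Psi_0$. Hence, for small $\om$, every maximizer is an unconstrained local maximum in $(x,t,y,s)$. It satisfies (\ref{win}) with $\gamma'/2$ and $2C$ in place of $\gamma'$ and $C$.

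\medskip
\NI{\bf Step 4: Avoiding the vertex.} We claim that for some arbitrarily small $\om$ there is a maximizer with $x-y\ne\om$. The argument is a standard one, see \cite{BG}.

Otherwise, use a maximizer for $\om$ as a competitor for $\om'$. This gives $m(\om')\ge m(\om)-C_1|\om-\om'|^q$ for all small $\om,\om'$, where $C_1$ may depend on $\ve$ and $\s$. Since $q>1$, the function $m$ is constant near $0$.

Let $(W,x_0,t_0,x_0,s_0)$ be a maximizer for $\om=0$. For $(y,s)$ near $(x_0,s_0)$, take $\om=x_0-y$. The inequality $\Psi_\om(W,x_0,t_0,y,s)\le m(\om)=m(0)$ reads
$$\log W(y,s)\ge\log W(x_0,s_0)-\kappa(s-s_0).$$
Then (\ref{log}) gives $\lam\le-k\kappa$, which is absurd. The claim follows.

\medskip
\NI{\bf Step 5: The contradiction.} At the maximizer found in Step 4, Lemma \ref{calc} of Appendix II gives
$$\frac{k^2\kappa}{\Lambda}\,(\xi+\zeta)\le C_k\big((\xi+\zeta)^2+\s\big),$$
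where $C_k$ depends only on $k$. By the upper bound in (\ref{win}), the quadratic term is at most half of the left side if $\ve$ is small. The lower bound in (\ref{win}) then gives $\gamma'\le C\s$. This is false for small $\s$. $\Box$

\medskip
\NI We are now in a position to prove the main result.

\begin{thm}\label{main}
Let $k\ge1$, and let $\Om\subset\R^n$ be a bounded domain of class $C^2$. Let $u\ge0$ be a viscosity solution of (\ref{pde})--(\ref{bc}), and let $\lam$ be given by (\ref{lam}). Then there is a solution $\vp\in C(\overline\Om)$ of (\ref{eig}), with $cd\le\vp\le Cd$, such that
$$\lim_{t\to\infty}\ \sup_{x\in\Om}\left|\frac{e^{\lam t/k}u(x,t)}{\vp(x)}-1\right|=0 .$$
\end{thm}

\Pf Take $W\in\cW$. By Lemma \ref{mono} and equicontinuity, $W(\cdot,t)/d$ converges uniformly, as $t\to\infty$, to a function $\vp/d$. Since $\cW$ is closed and translation invariant, the time independent function $\vp$ belongs to $\cW$. So $\vp$ solves (\ref{eig}), $cd\le\vp\le\min(1,Cd)$, and $w(\cdot,t_j)/\vp\to1$ uniformly for some $t_j\to\infty$. It remains to show that, for $t\ge4$, the function $\sup_\Om w(\cdot,t)/\vp$ is non-increasing and $\inf_\Om w(\cdot,t)/\vp$ is non-decreasing.

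Let $\eta=\log w$ and $\mu=1-\s$, with $\s>0$ small. The function $f=\mu\log\vp$ solves
\begin{equation}\label{mu}
Lf+\mu^{-1}|Df|^{k+1}+\mu^k\lam=0 .
\end{equation}
By Lemma \ref{two}, $\eta-f\to-\infty$ at the lateral boundary. We claim that the supremum of $\eta-f-2\lam\s t$ over $\Om\times[t_0,T)$ is attained at $t=t_0$. If not, then for small $\dl$ and large $j$ the function
$$\eta(x,t)-f(y)-2\lam\s t-\frac{\dl}{T-t}-j|x-y|^4$$
has an interior local maximum. If $x\ne y$, the theorem on sums gives jets of $\eta$ and $f$ with a common gradient $p\neq0$ and with spatial Hessians $X\le Y$. If $x=y$, the two test functions have zero spatial gradient and Hessian. In both cases (\ref{log}) and (\ref{mu}) give
$$2k\lam\s\le\lam(1-\mu^k)\le k\lam\s,$$
a contradiction. This proves the claim. Since $\log\vp\le0$, letting $\s\to0$ yields
$$\sup_\Om w(\cdot,t)/\vp\le\sup_\Om w(\cdot,t_0)/\vp,\qquad t\ge t_0 .$$

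For the infimum, take $\mu=1+\s$ and argue in the same way with $f-\eta-2\lam\s t$. An interior maximum now gives $2k\lam\s\le\lam(\mu^k-1)$, which is false for small $\s$. $\Box$

\section{First eigenfunctions}

\NI Every positive eigenfunction is the profile of a solution, namely of $e^{-\lam t/k}\vp$. We now show that there can be many profiles, so the limit in Theorem \ref{main} cannot be identified by a uniqueness theorem. Hynd, Smart and Yu \cite{HSY} used a dumbbell to disprove simplicity for a different problem, the limit of the eigenvalue problems for the $p$-Laplacian. Their example suggested Theorem \ref{nonsimple}. In this section, sub-solutions and super-solutions refer to the equation in (\ref{eig}).

\begin{lem}\label{perron}
(i) The function $G(d)$ is a super-solution in $\Om$.

\NI(ii) The function $G(R-|x-y|)$ is a sub-solution in $B_{2R}(y)$.

\NI(iii) Let $\underline u\le\overline u$ be a sub-solution and a super-solution in $C(\overline\Om)$, with $|\underline u|,|\overline u|\le G(d)$. Then (\ref{eig}) has a solution $\vp\in C(\overline\Om)$ with $\underline u\le\vp\le\overline u$.
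\end{lem}

\Pf (i) Let $x\in\Om$, and let $z\in\p\Om$ be nearest to $x$. If $d(x)<R$, then $G(d)$ is touched from above at $x$ by $G(|\cdot-z|)$. By (\ref{G}), this is a classical solution with non-zero gradient, which gives the required inequality.

If $d(x)=R$, a test function $\psi$ from below has a maximum at $x$. It is at most $G(R-s)$ at distance $s$ along the segment from $x$ to $z$. For $k>1$ no such $\psi\in C^2$ exists, because $q<2$. For $k=1$ we get $F_*(0,D^2\psi)\le-\lam$.

(ii) Away from $y$ this follows from (\ref{G}). A test function from above at $y$ has zero gradient, which suffices if $k>1$. If $k=1$, the function is smooth at $y$, with Hessian $-\lam I$.

(iii) This is Perron's method; for $k=3$ see \cite{BMo}. Let $\vp$ be the supremum of the upper semi-continuous sub-solutions between $\underline u$ and $\overline u$. The proofs of Lemmas 4.2 and 4.4 in \cite{CIL} do not use monotonicity in the unknown. They show that $\vp$ is an upper semi-continuous sub-solution and that its lower semi-continuous envelope is a super-solution. Since $|\vp|\le1$, we have $L\vp\ge-\lam$. Comparison with $\vp(y)+K(1-e^{-|x-y|})$ in a ball about $y$, with $K$ large, shows that $\vp$ is locally Lipschitz continuous. Hence $\vp$ is a solution. $\Box$

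\begin{thm}\label{nonsimple}
Let $\Om$ be a bounded domain of class $C^1$. Suppose that $M$ is the union of disjoint non-empty compact sets $M_1,\dots,M_N$. Then there is an $\ve>0$ with the following property. For all $a_1,\dots,a_N\in[1-\ve,1]$, problem (\ref{eig}) has a positive solution $\vp$ with $\vp=a_i$ on $M_i$ for each $i$. In particular, $\lam$ is not simple if $M$ is disconnected.
\end{thm}

\Pf Let $\Gamma_i=\{z\in\p\Om:\ \dist(z,M_i)=R\}$. An in-ball that touches $\p\Om$ at $z$ has centre $z+R\nu(z)$. Hence the compact sets $\Gamma_i$ are disjoint. Choose relatively open neighbourhoods $\Gamma_i'\subset\p\Om$ with disjoint closures. Choose $0<\dl<R/4$ such that $\dist(z,M_i)\ge R+2\dl$ for $z\in\p\Om\setminus\Gamma_i'$, and then $0<\dl_1<R/2$ such that $d\le R-2\dl_1$ where $\dist(\cdot,M)\ge\dl$. Fix $\ve>0$ so small that
\begin{align}
(1-\ve)\,G(R-\dl_1)&>G(R-2\dl_1),\label{e1}\\
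(1-\ve)\,G(s+2\dl)&\ge G(s),\qquad 0\le s\le R-2\dl .\label{e2}
\end{align}
Take a continuous function $a:\p\Om\to[1-\ve,1]$ with $a=a_i$ on $\Gamma_i'$, and define
\begin{align*}
\overline u(x)&=\min\{a(z)\,G(|x-z|):\ z\in\p\Om,\ |x-z|\le R\},\\
\underline u(x)&=\max_i\ a_i\,G\big((R-\dist(x,M_i))_+\big).
\end{align*}
By Lemma \ref{perron}(ii), $\underline u$ is a maximum of sub-solutions, and hence a sub-solution.

Where $\dist(x,M_i)<2\dl$, all admissible points $z$ lie in $\Gamma_i'$, so $\overline u=a_iG(d)$. Where $\dist(x,M)>\dl$, inequality (\ref{e1}) shows that the minimum is attained with $|x-z|<R-\dl_1$. There $\overline u$ is continuous, and at each point it is touched from above by a classical solution with non-zero gradient. Thus $\overline u$ is a continuous super-solution, and $0\le\overline u\le G(d)$.

To see that $\underline u\le\overline u$, let $s=R-\dist(x,M_i)>0$ and let $z$ be admissible. If $z\in\Gamma_i'$, then $a(z)=a_i$ and $|x-z|\ge s$. Otherwise $s+2\dl\le|x-z|\le R$, and (\ref{e2}) applies. In both cases $a_iG(s)\le a(z)G(|x-z|)$.

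Lemma \ref{perron}(iii) gives a solution between $\underline u$ and $\overline u$, both of which equal $a_i$ on $M_i$. It is positive by Remark \ref{chain}. $\Box$

\medskip
\NI The theorem applies, for instance, to a smooth dumbbell with two equal ends. We conclude with the question of sign.

\begin{thm}\label{sign}
Let $\Om$ be any bounded domain. Problem (\ref{eig}) has a solution that changes sign if and only if $\Om$ contains two disjoint in-balls.
\end{thm}

\Pf Suppose that $\vp$ changes sign, and let $R'\le R$ be the in-radius of $\{\vp>0\}$. Lemma \ref{rate}(i), applied to $e^{-\lam t/k}\vp$ in this set, gives $\lam(R')\le\lam(R)$. Hence $R'=R$. The same holds for $\{\vp<0\}$.

Conversely, let $x_1,x_2\in M$ with $|x_1-x_2|\ge2R$. Put
$$g_i(x)=G\big(R-\min(|x-x_i|,2R)\big),\qquad \underline u=\max(-G(d),\,g_1),\qquad \overline u=\min(G(d),\,-g_2).$$
Outside $B_{2R}(x_1)$ we have $\underline u=-G(d)$. So $\underline u$ is a sub-solution by Lemma \ref{perron}, and similarly $\overline u$ is a super-solution. We have $g_i\le G(d)$, because $R-|x-x_i|\le d(x)$. We have $g_1\le-g_2$, because $G$ is odd and $|x-x_1|+|x-x_2|\ge2R$. Therefore $-G(d)\le\underline u\le\overline u\le G(d)$. Lemma \ref{perron}(iii) gives a solution with $\vp(x_1)=1$ and $\vp(x_2)=-1$. $\Box$

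\section{Appendix I: Barriers}

\NI Here we verify the four barriers used above.

\medskip
\NI{\bf Proof of Lemma \ref{cone}:} Put $r=|x-x_1|$, $a(t)=\rho\,(1-(t_0-t)/T)$ and
$$E=\frac{m\,e^{b(a(t)-r)}}{e^{b\rho}-1},\qquad \psi=E-\frac{m}{e^{b\rho}-1}-\dl .$$
Then $\psi<u$ for $t=t_0-T$, for $r=0$ and for $r=\rho$. At a first contact we would have $0\le u=\psi<E$, and so
$$ku^{k-1}\psi_t\le kba'E^k=\tfrac12b^{k+1}E^k<b^{k+1}E^k=L\psi .$$
This is impossible. Let $\dl\to0$ and use $e^s-1\ge s$ at $t=t_0$. $\Box$

\medskip
\NI{\bf Proof of Lemma \ref{expand}:} Let $s=1-\xi^2$ and $\psi=t^{-N}s^2$. Then
\begin{align*}
t^{Nk+1}F_*(D\psi,D^2\psi)&=2^{-k-1}(4\xi s)^{k-1}(12\xi^2-4),\\
t^{Nk+1}k\psi^{k-1}\psi_t&\le4s^{2k-1}-kNs^{2k}.
\end{align*}
There is an $s_0=s_0(k)>0$ such that the first expression exceeds $4s^{2k-1}$ for $0<s\le s_0$. Choose $N$ so large that the first expression also exceeds the second for $s_0\le s\le1$. Then, for small $\dl>0$,
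$$F_*(D\psi,D^2\psi)>k(\psi-\dl)^{k-1}\psi_t\qquad\mbox{where }\psi\ge\dl,\ \ \tau\le t\le T .$$
For $s\le s_0$ this holds because the left side exceeds $k\psi^{k-1}\max(\psi_t,0)$. For $s\ge s_0$ it holds by compactness. So $m\tau^N(\psi-\dl)$ has no first contact with $u$, and we let $\dl\to0$. $\Box$

\begin{lem}\label{gfun}
For every $\mu>\lam$ there are $R'<R$ and $g\in C^2(B_{R'})\cap C(\overline B_{R'})$ such that $g(0)=1$, $g=0$ on $\p B_{R'}$, and in $B_{R'}$
$$0<g\le\mu^{1/(k+1)}(R-|x|),\qquad F_*(Dg,D^2g)+\mu g^k>0 .$$
\end{lem}

\Pf Let $P(r)$ solve $P'=(P^{k+1}+\mu)/(P^{k-1}+\dl)$ with $P(0)=0$. It blows up at
$$R'=\int_0^\infty\frac{P^{k-1}+\dl}{P^{k+1}+\mu}\,dP .$$
For $\dl=0$ this integral equals $(\lam/\mu)^{1/(k+1)}R$. So $R'<R$ for small $\dl>0$. Set $g=\exp(-\int_0^{|x|}P)$, a $C^2$ function in $B_{R'}$. Since $P^{k-1}P'<P^{k+1}+\mu$,
$$F_*(Dg,D^2g)=g^k(P^{k+1}-P^{k-1}P')>-\mu g^k,$$
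also at the origin. For the same reason $g^{k+1}(P^{k+1}+\mu)$ is non-increasing in $r$. Hence $g\to0$ at $R'$, and $|Dg|=Pg\le\mu^{1/(k+1)}$. $\Box$

\begin{lem}\label{chi}
Let $t_1<0$ and $0<\ve<\frac12$. Let $a$ be a smooth non-decreasing function with $a(t_1)=\ve$ and $a=1$ on $[t_1/2,0]$. Set
$$S=\{(r,t):\ t_1\le t\le0,\ |r-1|\le a(t)\}.$$
There is a smooth function $\chi$ such that $0\le\chi\le Cr$ and $\chi_{rr}>kr^{k-1}\chi_t$ on $S$, $\chi=0$ for $|r-1|=a(t)$, and $\chi\ge cr$ for $0\le r\le1$, $t_1/2\le t\le0$.
\end{lem}

\Pf Take $\chi=e^{-Nt}\big(e^{-b(r-1)^2}-e^{-ba(t)^2}\big)$. Only the differential inequality needs proof. With $E=e^{-Nt-b(r-1)^2}$ we have, on $S$,
$$\chi_{rr}=\big(4b^2(r-1)^2-2b\big)E,\qquad \chi_t\le-N\chi+2ba'E .$$
For large $b$ the inequality holds where $|r-1|\ge\ve/2$, for every $N\ge0$. Where $|r-1|\le\ve/2$ we have $r\ge\frac12$ and $\chi\ge cE$, with $c$ independent of $N$. So it holds there for large $N$. $\Box$

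\section{Appendix II}

\NI{\bf Calculations for Lemma \ref{mono}.} We use the notation of (\ref{AZ}) and (\ref{Psi}).

\begin{lem}\label{calc}
Fix $W\in\cW$. Suppose that $\Psi_\om$ has a local maximum at $(x,t,y,s)$, where $x,y\in\Om$, $t<s$, $0<\xi\le\frac12$ and $\zeta\le1$. Then at that point
$$\frac{k^2\kappa}{\Lambda}\,(\xi+\zeta)\le C_k\big((\xi+\zeta)^2+\s\big),$$
where $C_k$ depends only on $k$.
\end{lem}

\Pf We may take $t=0$ at the maximum. Let $m$ be the maximum value, and set $B(y,s)=(\ve e^{m+\kappa s}W(y,s))^q$. Then
$$e^{q\kappa t}A(x,t)-B(y,s)-e^{q\kappa t}|x-y-\om|^q$$
has a local maximum, equal to $0$, at the given point. There, with $r=|x-y-\om|>0$,
\begin{equation}\label{c0}
r^q=\xi A,\qquad B=(1-\xi)A,\qquad \Lambda A^k=\zeta .
\end{equation}
Put $e=(x-y-\om)/r$ and $p=qr^{q-1}$. We apply the theorem on sums in the variables $(x,t)$ and $(y,s)$. For each $\dl>0$ it gives a limiting super-jet of $A$ and a limiting sub-jet of $B$. We denote their entries as if they were derivatives. They satisfy
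\begin{equation}\label{c1}
DA=DB=pe,\qquad A_t=q\kappa(r^q-A)=-q\kappa B,\qquad B_s=0 .
\end{equation}
Testing the matrix inequality on the vector $((e,0),(\beta e,0))$, with $\beta\in\R$ fixed, we also get
\begin{equation}\label{c2}
A_{ee}-\beta^2B_{ee}\le q(q-1)r^{q-2}(1-\beta)^2+O(\dl).
\end{equation}

Next we transfer (\ref{log}) to $A$ and $B$. Let $\eta=\log W$. By (\ref{AZ}), $A$ is an increasing function of $\eta$, with
$$\frac{dA}{d\eta}=qH(A),\qquad H(A)=(1+\s)A(1+\Lambda A^k).$$
Thus $D\eta=pe/(qH)$, $\eta_t=-\kappa B/H$ and $A_{ee}=qH\eta_{ee}+p^2H'/H$. Since $p\ne0$, the sub-solution inequality for (\ref{log}) holds for the limiting jet. Using $p^{k+1}=q^{k+1}r^q$, we can write it as
\begin{equation}\label{c3}
\frac{kp^{k-1}}{q^k}A_{ee}\ge-k\Big(\lam+k\kappa\frac BH\Big)H^k+r^q\,\frac{(k+1)H'-k}{H}.
\end{equation}
At $(y,s)$ the same calculation applies, with $B$ in place of $H$, with $1$ in place of $H'$, and with $\eta_s=-\kappa$. The super-solution inequality becomes
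\begin{equation}\label{c4}
\frac{kp^{k-1}}{q^k}B_{ee}\le-k\Lambda B^k+\frac{r^q}{B}=-k\zeta(1-\xi)^k+\frac{\xi}{1-\xi}.
\end{equation}

We estimate the two terms on the right side of (\ref{c3}). By (\ref{c0}),
$$H=(1+\s)(1+\zeta)A,\qquad H'=(1+\s)\big(1+(k+1)\zeta\big),\qquad \frac BH\le1-\frac{\xi+\zeta}{1+\zeta}.$$
Recalling that $\Lambda=\lam+k\kappa$, we find
\begin{align*}
-k\Big(\lam+k\kappa\frac BH\Big)H^k&\ge-k\zeta(1+\zeta)^k+\frac{k^2\kappa}{\Lambda}\,\zeta(\xi+\zeta)-C_k\s\zeta,\\
r^q\,\frac{(k+1)H'-k}{H}&\ge\xi+k(k+2)\frac{\xi\zeta}{1+\zeta}.
\end{align*}

Now multiply (\ref{c2}) by $kp^{k-1}/q^k$. Since $(q-1)k=1$, its right side becomes $(1-\beta)^2+O(\dl)$. We insert (\ref{c3}) and (\ref{c4}), choose
$$\beta=(1-\xi)(1+k\zeta),$$
and let $\dl\to0$. The result is
\begin{equation}\label{c5}
\frac{k^2\kappa}{\Lambda}\,\zeta(\xi+\zeta)-C_k\s\zeta+E(\xi,\zeta)\le0,
\end{equation}
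where
\begin{align*}
E(\xi,\zeta)={}&-k\zeta(1+\zeta)^k+\xi+k(k+2)\frac{\xi\zeta}{1+\zeta}\\
&+(1+k\zeta)^2\big[k\zeta(1-\xi)^{k+2}-\xi(1-\xi)\big]-\big(\xi-k\zeta(1-\xi)\big)^2 .
\end{align*}

We have $E(\xi,0)=\xi-\xi(1-\xi)-\xi^2=0$. So $E/\zeta$ is smooth on $[0,\frac12]\times[0,1]$. Up to terms of second order at the origin, $E/\zeta$ equals
$$\big[-k-k^2\zeta\big]+k(k+2)\xi+\big[k+2k^2\zeta-k(k+2)\xi-2k\xi\big]+\big[2k\xi-k^2\zeta\big]=0 .$$
Hence $|E|\le C_k\,\zeta(\xi+\zeta)^2$. Dividing (\ref{c5}) by $\zeta>0$ proves the lemma. $\Box$

\end{document}
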